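\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\MKN}{\mathrm{MKN}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rap}{\mathrm{RapDec}(\lambda)}

\begin{document}

\title[Microlocal Kakeya--Nikodym estimates]{A short proof of the sharp
microlocal Kakeya--Nikodym estimates}
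\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the microlocal Kakeya--Nikodym estimates of Gao, Wu
and Xi for spectral projectors, in their full range, both on general manifolds
and in constant curvature. We use a linear $L^2$ inequality on an arbitrary set,
valid away from an exceptional family of geodesics that depends on the set alone.
It then remains to measure this family. On general manifolds this only requires
that two points determine a geodesic. In constant curvature, a Furstenberg
estimate is needed only in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kakeya--Nikodym estimates for eigenfunctions}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, scaled to have
injectivity radius at least $10$. Take $\chi\in\mathcal S(\R)$ with $\chi(0)=1$
and $\supp\widehat\chi\subset(\frac12,1)$. The approximate spectral projector
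$\chi_\lambda=\chi(\lambda-\sqrt{-\Delta_g})$ fixes every eigenfunction
$e_\lambda$ of frequency $\lambda$. Sogge \cite{So88} proved that
\begin{equation}\label{sogge}
 \|\chi_\lambda f\|_{p_c}\lesssim\lambda^{\frac{n-1}2-\frac n{p_c}}\|f\|_2,
 \qquad p_c=2\,\frac{n+1}{n-1}.
\end{equation}

For $2<p<p_c$, the $L^p$ norm is governed by concentration near geodesics. In
physical space this is measured by
\[
 \|f\|_{\KN(\lambda)}^2=\sup_T\lambda^{\frac{n-1}2}\int_T|f|^2,
\]
where $T$ runs over the $\lambda^{-1/2}$-neighborhoods of unit geodesic
segments. Blair and Sogge \cite{BS15,BS17} introduced a smaller, microlocal norm
$\|f\|_{\MKN(\lambda)}$, which counts only the part of $f$ that travels along a
tube. They used it to refine Sogge's bounds for $p>2\frac{n+2}n$. Gao, Wu and Xi
\cite{GWX} found the optimal range of $p$ on general manifolds. In constant
curvature they went further with an anisotropic norm
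$\|f\|_{\widetilde{\MKN}(\lambda)}$. Both norms are recalled in
Section~\ref{sec:spec}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{GWX}}]\label{main}
Let $\e>0$ and $\lambda\ge1$, and write $\vartheta=p_c/p-1$. If
$2\frac{3n+1}{3n-3}\le p\le p_c$, then
\begin{equation}\label{goal}
 \|\chi_\lambda f\|_{L^p(M)}\lesssim_\e
 \lambda^{\frac{n-1}2-\frac np+\e}\,
 \|f\|_{L^2(M)}^{1-\vartheta}\,\|f\|_{\MKN(\lambda)}^{\vartheta}.
\end{equation}
If $M$ has constant sectional curvature, then \eqref{goal} holds for
$2\frac{3n+2}{3n-2}\le p\le p_c$ with $\widetilde{\MKN}$ in place of $\MKN$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{GWX}}]\label{cor}
In the same two ranges,
\[
 \|e_\lambda\|_p\lesssim_\e\lambda^{\frac{n-1}2-\frac np+\e}
 \|e_\lambda\|_2^{1-\vartheta}\|e_\lambda\|_{\KN(\lambda)}^{\vartheta}.
\]
\end{corollary}

Corollary~\ref{cor} has since been improved by Liu and Xi \cite{LX} and by Qian
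\cite{Q}, and \cite{LX} is the shortest route to that corollary alone. Those
arguments bypass the microlocal norms and do not give Theorem~\ref{main}, whose
first range, unlike that of the corollary, cannot be enlarged \cite{GWX}.

\subsection{Discussion and remarks}
The proof in \cite{GWX} follows Wang and Wu \cite{WW24} and applies induction on
scales to the nonlinear inequality \eqref{goal}. At each scale, the packets, the
cubes and the shadings are made uniform by repeated pigeonholing. An incidence
estimate is then converted into a multiplicity bound, and microlocal norms at
different scales are compared.

We instead fix a set $E$, eventually a level set. To $E$ and a number $t\ge1$ we
attach a family $\Omega_t$ of geodesics. After rescaling, the proof consists of
two statements. If $f$ has no wave-packets in $\Omega_t$, then the integral of
$|\chi_\lambda f|^2$ over $E$ is essentially at most $t\|f\|_2^2$. For any $f$,
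the mass of the packets in $\Omega_t$ decays like a power of $t$. This has four
advantages.
\begin{enumerate}
\item The first statement is linear. Its proof is a short recursion for an
operator norm, with no two-ends pigeonholing. The microlocal norm is used once,
for the original function, and never enters the recursion.
\item Since $\Omega_t$ does not depend on $f$, we may freeze one variable of $f$
and integrate in it afterwards. This step is not available in \cite{GWX}, where
a separate multiscale decomposition is built for the projector.
\item Only the total mass of $\Omega_t$ is needed. On general manifolds we bound
it by counting pairs of points. In constant curvature we use a double count of
hairbrushes, without the second induction on scales or the random sampling of
\cite{GWX}.
\item For $n\ge4$, C\'ordoba's $L^2$ argument \cite{Co} replaces the two-ends
Furstenberg inequality, which rests on the Furstenberg set theorem \cite{RW}.
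\end{enumerate}
Beyond classical facts, we quote refined decoupling (Theorem~\ref{dec}) and, for
constant curvature with $n=3$ only, the planar two-ends Furstenberg inequality
(Theorem~\ref{furst}). Both are also external inputs in \cite{GWX}.

Several ingredients are borrowed. Combining refined decoupling, local $L^2$
orthogonality and two-ends incidence bounds is the idea of \cite{WW24,GWX}.
These tools have also been used for planar weighted estimates; see \cite{CGLW}.
The second case of Lemma~\ref{light} is the argument of Carbery, Iliopoulou and
Wang \cite{CIW}, carried to manifolds in \cite{LX}. Passing each packet to only a
few subcubes goes back to Wolff \cite{Wo01} and Tao \cite{Ta}. The pair count is
a form of Bourgain's bush argument \cite{Bo}, and hairbrushes are due to Wolff
\cite{Wo95}. The contribution here is the reduction to $\Omega_t$ and the
simplifications it allows.

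\subsection*{Structure of the paper}
Section~\ref{sec:prelim} sets up the wave-packets and deduces
Theorem~\ref{main} from two propositions. These are proved in
Sections~\ref{sec:linear} and~\ref{sec:size}.

\subsection*{Notation}
Fix $0<\e<\frac1{10}$ and assume that $\lambda$ is large in terms of $\e$. We
write $X\lessapprox Y$ if $X\le C_\e\lambda^{C\e}Y$ with $C$ independent of
$\e$. It suffices to prove \eqref{goal} with such a loss. The symbol $\Rap$
denotes a quantity that is $O_N(\lambda^{-N})$ for all $N$. Each dyadic
parameter takes at most $J\sim\log\lambda$ values. We write $\|m\|$ for the
total mass of a measure $m$.

\section{Wave-packet decompositions and preliminaries}\label{sec:prelim}

Choose a real $\beta\in C_0^\infty((-1,1))$ with
$\sum_{j\in\Z}\beta(\cdot-j)^2=(2\pi)^{-1}$. For $r\ge1$ and
$(\xi_0,w)\in r^{-1/2}\Z^{2d}$, put
\[
 \psi^r_{\xi_0,w}(\xi)=r^{d/4}e^{irw\cdot\xi}
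 \prod_{i=1}^d\beta\big(r^{1/2}(\xi-\xi_0)_i\big).
\]
By Fourier series, for each $r$ these functions form a Parseval frame of
$L^2(\R^d)$:
\begin{equation}\label{frame}
 f=\sum_\psi\langle f,\psi\rangle\psi,\qquad
 \sum_\psi|\langle f,\psi\rangle|^2=\|f\|_2^2,\qquad
 \Big\|\sum_\psi c_\psi\psi\Big\|_2\le\|c\|_2 .
\end{equation}

\subsection{H\"ormander operators}\label{sec:hor}
Write $x=(x',x_n)\in\R^n$ and consider
\[
 \cH f(x)=\int_{\R^{n-1}}e^{i\lambda\phi(x/\lambda,\xi)}
 a(x/\lambda,\xi)f(\xi)\,d\xi .
\]
The amplitude is supported very close to a point $(x_*,\xi_*)$. Near this point
we assume that $\det\partial^2_{x'\xi}\phi\ne0$ and that the hypersurfaces
$\xi\mapsto\partial_x\phi(x,\xi)$ have definite second fundamental form. We
extend $\phi$ to a smooth function of compact support. Clearly
$|\cH f|\lesssim\|f\|_2$, and by H\"ormander's theorem \cite{Ho},
\begin{equation}\label{slice}
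 \int|\cH f(x',x_n)|^2\,dx'\lesssim\|f\|_2^2\qquad\text{for each }x_n.
\end{equation}

The \emph{ray} with parameter $z=(\xi,w)$ is
$\gamma_z=\{x:\partial_\xi\phi(x,\xi)=-w\}$. Fix small balls $Z$ about
$(\xi_*,-\partial_\xi\phi(x_*,\xi_*))$ and $U$ about $x_*$ such that, for
$z\in2Z$, the ray is a graph $x'=\gamma_z(x_n)$ over all heights near $U$. We
assume that $U$ contains the $x$-support of $a$.

The rays will belong to a smooth $(2n-2)$-parameter family $\Gamma$ of graphs,
and we identify each curve with its parameter. We assume that $\gamma_z\in\Gamma$
depends smoothly on $z$, and that position and slope at the height of $x_*$ are
also coordinates on $\Gamma$. For nearby heights $u_1,u_2$, the pair
$\big(\gamma(u_1),\frac{\gamma(u_2)-\gamma(u_1)}{u_2-u_1}\big)$ is a small $C^1$
perturbation of these coordinates. Hence, after shrinking $\Gamma$ and $U$,
\begin{equation}\label{twopoint}
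 |u_1-u_2|\,|\gamma-\tilde\gamma|\lesssim
 |\gamma(u_1)-\tilde\gamma(u_1)|+|\gamma(u_2)-\tilde\gamma(u_2)|.
\end{equation}

Let $K$ be the power of two in $[\lambda^{\e^2},2\lambda^{\e^2})$. For
$r=\lambda K^{-j}$, $j\ge1$, take nested grids of cubes of side $r$, and keep the
cubes that meet $\lambda U$. The subcubes of side $r/K$ of a cube $B$ are its
\emph{children}. When $r\ge\lambda^\e$, let $\delta=\delta(r)$ be the power of
two in $[r^{-1/2+\e},2r^{-1/2+\e})$, and divide $B$ into \emph{cells} $Q$ of
side $\delta r$. Then
\begin{equation}\label{delta}
 \lambda^{-1/2}\le\delta\le\lambda^{-\e/3}\le K^{-1},
\end{equation}
so each cell lies in a child. A curve $\gamma$ \emph{meets} $Q$ if
$|x'-\lambda\gamma(x_n/\lambda)|\le\delta r$ for some $x\in Q$. It meets $O(1)$
cells, and $O(1)$ children, at each height.

The \emph{packets of scale $\lambda$} are the functions $\psi_z=\psi_z^\lambda$
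on $\R^{n-1}$. The \emph{packets of a cube} $B$ with center $x_B$ and side $r$
are the functions
\[
 \psi_T(\xi)=e^{-i\lambda\phi(x_B/\lambda,\xi)}\psi^r_{\xi_0,w}(\xi).
\]
They have scale $r$, and they also satisfy \eqref{frame}. Every packet of scale
$r$ is a bump of width $r^{-1/2}$ at a point $\xi_0$, multiplied by
$e^{i\lambda\Phi}$, where the derivatives of $\Phi$ of order at least two are
bounded. We call $(\xi_0,\nabla\Phi(\xi_0))$ its \emph{center}. Thus $\psi_z$ has
center $z$. We write $z_T$ for the center of $\psi_T$ and $\gamma_T$ for its ray.
At most $O(\lambda^{n-1})$ packets of one frame have centers in any given unit
ball.

\begin{lemma}\label{packets}
{\rm(a)} Let $\psi_T$ be a packet of a cube of side $r\ge\lambda^\e$, with
$z_T\in2Z$. Then $\cH\psi_T=\Rap$ on each cell of that cube which $\gamma_T$ does
not meet.

{\rm(b)} Let $\psi,\psi'$ be packets of scales $r,r/K$ with centers $z,z'$. If
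$|z-z'|\ge C_0(K/r)^{1/2}$, where $C_0$ is a large constant, then
$|\langle\psi,\psi'\rangle|\lesssim_N(\lambda^{1/2}|z-z'|)^{-N}$.
\end{lemma}

\begin{proof}
In both parts, substitute $\xi=\xi_0+r^{-1/2}u$ and integrate by parts in $u$.
In (a), the phase has bounded derivatives of order at least two, because
$|x-x_B|\lesssim r$. Its gradient at $u=0$ has size
$\sim r^{-1/2}|x'-\lambda\gamma_T(x_n/\lambda)|\ge r^\e$.

In (b), if the supports intersect, then $|\nabla(\Phi-\Phi')|\sim|z-z'|$ on
$\supp\psi$. So the phase has gradient of size
$\lambda r^{-1/2}|z-z'|\ge\lambda^{1/2}|z-z'|$. Its higher derivatives are
$O(\lambda/r)$, which is no larger.
\end{proof}

\subsection{Spectral projectors}\label{sec:spec}
We first recall the norms. Cover the geodesic segments of length at most $2$ by
finitely many small families. Each family lies in a chart where its members are
graphs, parametrized by their position and direction $(v,\theta)$ at $y_n=0$.
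In constant curvature we use projective charts, so that the geodesics are the
lines $y'=v+y_n\theta$. Functions are cut off to the chart without comment.

Let $P\subset\R^{n-1}$ be a rectangle centered at $0$, of any orientation. A
\emph{$P$-box} is a translate of $P\times P$ in $(v,\theta)$-space. When $P$ has
dyadic sides, take a smooth partition of unity $\{\beta_\Box\}$ adapted to a
tiling by $P$-boxes, and set
\[
 \cQ_\Box(y,\eta)=\beta_\Box(\gamma(y,\eta))\,\alpha_0(y,\eta/\lambda).
\]
Here $\gamma(y,\eta)$ is the geodesic determined by $(y,\eta)$, and $\alpha_0$ is
a fixed cutoff equal to $1$ near the unit covectors along the family. Then
\[
 \|f\|_{\widetilde{\MKN}(\lambda)}=\|f\|_2+
 \sup|P|^{-1/2}\|\cQ_\Box(y,D)f\|_2 .
\]
The supremum is over the families, the rectangles with dyadic sides in
$[\lambda^{-1/2+\e_0},1]$, and the boxes of the tiling. The norm $\MKN(\lambda)$
uses only cubes $P$. As in \cite{GWX}, $\e_0>0$ is small depending on $\e$; we
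need only $\e_0\le\e$. The term $\|f\|_2$ is implicit in \cite{GWX}, where $f$ is
the sum of its $O(1)$ pieces at scale $1$. We use it only to absorb rapidly
decaying errors.

By \cite[Lemma 5.1.3]{So17} and a partition of unity, $\chi_\lambda f(x/\lambda)$
is, up to $\Rap\|f\|_2$, a finite sum of terms $\lambda^{\frac{n-1}2}Sf(x)$,
where
\[
 Sf(x)=\int e^{i\lambda d_g(x/\lambda,y)}a_\lambda(x/\lambda,y)f(y)\,dy .
\]
The amplitude is uniformly smooth and supported in the interior of $U\times V$,
for small balls $U,V$ at distance $\sim1$. The geodesics joining $U$ to $V$ lie
in one of our families. We take $\Gamma$ to be a small neighborhood of them, with
coordinates $(v,\theta)$.

Freezing $y_n=\tau$ gives $Sf=\int\cH_\tau[f(\cdot,\tau)]\,d\tau$, where
$\cH_\tau$ has phase $\phi_\tau(x,\xi)=d_g(x,(\xi,\tau))$. These operators satisfy
the assumptions of Section~\ref{sec:hor} uniformly in $\tau$. Indeed, the
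geodesics are transverse to the horizontal planes, and $\partial_x\phi_\tau$
parametrizes a piece of the unit cosphere at $x$. Also, the unit covector
$\partial_yd_g(x,y)$ is locally determined by its first $n-1$ components, so all
rays are geodesics in $\Gamma$.

Expand $f=\sum c_\nu\Psi_\nu$ in the frame $\Psi_\nu=\psi^\lambda_\nu$ of
$L^2(\R^n)$, where $\nu=(y_\nu,\eta_\nu)$ and $c_\nu=\langle f,\Psi_\nu\rangle$.
Keep only those $\nu$ for which $y_\nu\in V$ and
\begin{equation}\label{keep}
 |\eta_\nu+\partial_yd_g(x_\nu,y_\nu)|\le\lambda^{-1/2+\e}
 \quad\text{for some }x_\nu\in U.
\end{equation}
By integration by parts in $y$, the other terms contribute $\Rap\|f\|_2$ to $Sf$.
Let $\gamma_\nu$ be the geodesic through $x_\nu$ and $y_\nu$, and define a
measure on $\Gamma$ by
\[
 m(\Omega)=\sum_{\gamma_\nu\in\Omega}|c_\nu|^2 .
\]
Thus $\|m\|\lesssim\|f\|_2^2$. The next lemma is our only use of the norms.

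\begin{lemma}\label{norms}
Let $\Box$ be a $P$-box, where $P$ is a cube of side in $[\lambda^{-1/2},1]$.
Then $m(\Box)\lessapprox|P|\,\|f\|_{\MKN(\lambda)}^2$ and
$m(\Box)\lesssim|P|\,\|f\|^2_{\KN(\lambda)}$. In constant curvature the same holds
for all rectangles with sides in this range, with $\widetilde{\MKN}$ in place of
$\MKN$.
\end{lemma}

\begin{proof}
Enlarge $P$ to $P'$, with dyadic sides in $[\lambda^{-1/2+\e},1]$ and
$|P'|\lessapprox|P|$. Let $\cQ$ be the sum of the $O(1)$ symbols $\cQ_{\Box'}$
belonging to $P'$ for which $\supp\beta_{\Box'}$ comes within
$C\lambda^{-1/2+\e}$ of $\Box$. Suppose $\gamma_\nu\in\Box$. By \eqref{keep},
$\cQ(y,\eta)=1$ when $y\in\supp\Psi_\nu$ and
$|\eta-\lambda\eta_\nu|\le\lambda^{1/2+\e}$. So in
\[
 \langle f-\cQ(y,D)f,\Psi_\nu\rangle=(2\pi)^{-n}\int\widehat f(\eta)
 \int e^{iy\cdot\eta}(1-\cQ(y,\eta))\overline{\Psi_\nu(y)}\,dy\,d\eta
\]
the inner integral vanishes for such $\eta$. For the other $\eta$ it is
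$O_N((\lambda^{-1/2}|\eta-\lambda\eta_\nu|)^{-N})$, since
$|\partial_y^j\cQ|\lesssim\lambda^{|j|/2}$. By \eqref{frame},
$m(\Box)^{1/2}\le\|\cQ(y,D)f\|_2+\Rap\|f\|_2$. This gives the microlocal bounds.

For the $\KN$ bound, fix one $\gamma_\nu\in\Box$ and call it $\gamma$. All the
packets counted by $m(\Box)$ are supported near $V$ in the set
$\{y:y'-\gamma(y_n)\in CP\}$. This set is covered by
$O(\lambda^{\frac{n-1}2}|P|)$ geodesic tubes of radius $\lambda^{-1/2}$. Now apply
\eqref{frame} to the restriction of $f$ to it.
\end{proof}

\subsection{Reduction to two propositions}
Fix a measurable set $E\subset\lambda U$ and a number $t\ge1$. Put
$L=\lceil\lambda^{\e^3}\rceil$. Let $B$ be a cube of side $r\ge\lambda^\e$. For
dyadic $\sigma\ge\lambda^{-n}$, let $X_\sigma$ be the set of cells $Q$ of $B$ with
$\sigma/2<|E\cap Q|\le\sigma$, and put
\begin{equation}\label{k}
 k_\sigma=\max\big\{t\delta,\ t^{\frac{n+1}2}/\sigma\big\}.
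\end{equation}

\begin{definition}
A curve $\gamma\in\Gamma$ is \emph{$\sigma$-rich} in a child $B'$ of $B$ if it
meets more than $k_\sigma$ cells of $X_\sigma$ in $B'$. It is
\emph{$(B,\sigma)$-heavy} if it is $\sigma$-rich in at least $L$ children of $B$.
The \emph{exceptional set} $\Omega_t\subset\Gamma$ is the union, over all $B$ and
$\sigma$, of the $\delta(r)$-neighborhoods of the $(B,\sigma)$-heavy curves.
\end{definition}

The set $\Omega_t$ depends on $E$ and $\Gamma$, but not on $f$ or on the phase.
It is empty for $t\ge C\lambda$, since a curve meets only $O(1/\delta)$ cells of
a cube.

\begin{proposition}[Estimate off the exceptional set]\label{linear}
Let $G\subset Z\cap\lambda^{-1/2}\Z^{2n-2}$, and suppose that
$\dist(\gamma_z,\Gamma\setminus\Omega_t)\lesssim\lambda^{-1/2+\e}$ for all
$z\in G$. Then
\[
 \int_E\Big|\cH\sum_{z\in G}c_z\psi_z\Big|^2\lessapprox t\sum_{z\in G}|c_z|^2 .
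\]
\end{proposition}

\begin{proposition}[Size of the exceptional set]\label{size}
Let $m$ be a finitely supported measure on $\Gamma$. Suppose that
$m(\Box)\le A|P|$ for every $P$-box $\Box$, whenever $P$ is a cube of side in
$[\lambda^{-1/2},1]$. Then, with $q=2$,
\[
 m(\Omega_t)\lessapprox A|E|^qt^{-b},\qquad b=\tfrac{n-1}2+q\,\tfrac{n+1}2 .
\]
If $\Gamma$ consists of lines and the hypothesis holds for all rectangles with
sides in this range, then we may take $q=2-\frac2n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
Define $p$ by $1-2/p=q/b$. Then $1/b=p_c/p-1=\vartheta$. The values $q=2$ and
$q=2-\frac2n$ give the two lower endpoints $2\frac{3n+1}{3n-3}$ and
$2\frac{3n+2}{3n-2}$. By H\"older's inequality and \eqref{sogge}, it is enough to
treat these.

Let $F=S\sum c_\nu\Psi_\nu$, summed over the indices that we kept. Let $A$ be the
best constant for our measure $m$ in the hypothesis of Proposition~\ref{size}.
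We claim that
\begin{equation}\label{claim}
 \|F\|_p^2\lessapprox\|m\|^{1-\vartheta}A^\vartheta .
\end{equation}
Both results follow from \eqref{claim} and Lemma~\ref{norms} by undoing the
dilation, since $\|f\|_2\lesssim\|f\|_{\KN(\lambda)}$ as well. To prove the claim,
normalize $\|m\|=1$. Then $A\gtrsim1$ and $|F|\lesssim1$.

Fix $E\subset\lambda U$ with $|E|\ge1$. Assign to each $\nu$ the least dyadic
$t\ge1$ with $\gamma_\nu\notin\Omega_t$. Let $f_t$ be the sum of the terms
$c_\nu\Psi_\nu$ assigned to $t$, and let $m_t$ be the corresponding sum of
$|c_\nu|^2$. Then $m_t\le1$, and $m_t\le m(\Omega_{t/2})$ if $t\ge2$.

The packet $\Psi_\nu$ is the product of $\psi_z(\xi)$, where
$z=(y'_\nu,\eta'_\nu)\in Z$, and a packet in the variable $\tau$. So
\eqref{frame} in dimension one gives
\[
 f_t(\cdot,\tau)=\sum_zc_z(\tau)\psi_z,\qquad
 \int\sum_z|c_z(\tau)|^2\,d\tau\le m_t .
\]
If $\nu$ contributes to $c_z(\tau)$, then
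$|\tau-y_{\nu,n}|\le\lambda^{-1/2}$. By \eqref{keep}, the ray $\gamma_z$ of
$\cH_\tau$ is then within $O(\lambda^{-1/2+\e})$ of $\gamma_\nu\notin\Omega_t$.
Apply Proposition~\ref{linear} for each $\tau$, integrate in $\tau$, and use
Proposition~\ref{size}. We obtain
\[
 \int_E|Sf_t|^2\lessapprox t\,m_t\le t\,m_t^{1/b}
 \lessapprox(A|E|^q)^{1/b}.
\]
For $t=1$, the last step holds because $A|E|^q\gtrsim1$. Summing over the
$O(J)$ values of $t$, we get
\[
 \int_E|F|^2\lessapprox A^\vartheta|E|^{1-2/p}.
\]
This is trivially true for $|E|<1$ too. Taking $E=\{|F|>h\}$ gives
$h^p|E|\lessapprox A^{p\vartheta/2}$. Sum over dyadic $h\in[\lambda^{-n},C]$. The
set where $|F|\lesssim\lambda^{-n}$ contributes $O(1)$ to $\|F\|_p^p$, so
\eqref{claim} follows.
\end{proof}

\begin{remark}
The same deduction, without the integral in $\tau$, applies to any operator
$\cH$ as in Section~\ref{sec:hor}. Take for $\Gamma$ its own family of rays, and
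give $\gamma_z$ the mass $|\langle f,\psi_z\rangle|^2$. By \eqref{frame},
$A\lesssim\|f\|_\infty^2$, and for an extension operator this holds for
rectangles too. Hence
$\|\cH f\|_p\lessapprox\|f\|_2^{1-\vartheta}\|f\|_\infty^\vartheta$ at the
respective endpoints. These are the restricted-type inequalities behind the
off-diagonal estimates of \cite{GWX}.
\end{remark}

\subsection{Refined decoupling}
We use the theorem of Guth, Iosevich, Ou and Wang \cite{GIOW} and Du and Zhang,
in the variable coefficient form due to Iosevich, Liu and Xi
\cite[Theorem 5.1]{ILX}.

\begin{theorem}[Refined decoupling]\label{dec}
Let $\TT$ be a set of packets of a cube of side $r\ge\lambda^\e$, with centers in
$2Z$, and let $|c_T|\le1$. Let $Y$ be a union of cells of this cube, each met by
at most $\mu$ of the rays $\gamma_T$, where $\mu\ge1$. Then
\[
 \int_Y\Big|\cH\sum_{T\in\TT}c_T\psi_T\Big|^{p_c}
 \lessapprox\mu^{\frac2{n-1}}\,\#\TT .
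\]
The constant is uniform over compact families of phases and amplitudes.
\end{theorem}

The usual statement has $\sum_T\|c_T\cH\psi_T\|_{p_c}^{p_c}$ in place of
$\#\TT$, and assumes that the summands are comparable. To get the form above,
sort them dyadically and note that $\|\cH\psi_T\|_{p_c}\lesssim1$ by Stein's
theorem \cite{St}.

\section{Proof of Proposition~\ref{linear}}\label{sec:linear}

The two terms in \eqref{k} are chosen to make the following lemma true.

\begin{lemma}\label{light}
Let $B'$ be a child of a cube $B$ of side $r\ge\lambda^\e$. Let $\TT$ be a set of
packets of $B$, with centers in $2Z$, whose rays are not $\sigma$-rich in $B'$
for any $\sigma$. Then $F=\cH\sum_{T\in\TT}c_T\psi_T$ satisfies
\[
 \int_{E\cap B'}|F|^2\lessapprox t\,\|c\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\|c\|_2=1$, so that $|F|\lesssim1$. The cells that lie in no $X_\sigma$
contain a part of $E$ of measure at most $1$. It therefore suffices to fix
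$\sigma$ and integrate over $E\cap\bigcup X$, where $X$ is the set of cells of
$X_\sigma$ in $B'$. Each ray meets at most $k_\sigma$ cells of $X$.

If $k_\sigma=t\delta$, then Lemma~\ref{packets}(a), \eqref{slice} and
\eqref{frame} give
\[
 \sum_{Q\in X}\int_Q|F|^2\lesssim
 1+\delta r\sum_{Q\in X}\ \sum_{\gamma_T\text{ meets }Q}|c_T|^2
 \le1+t\delta^2r\lessapprox t .
\]

Suppose that $k_\sigma=t^{\frac{n+1}2}/\sigma$. Coefficients smaller than
$\lambda^{-2n}$ are negligible. Splitting the others into $O(J)$ dyadic classes,
we may assume that $|c_T|\lesssim(\#\TT)^{-1/2}$. Cells met by no ray are also
negligible. For dyadic $\mu\ge1$, let $Y_\mu$ be the union of the cells of $X$
met by more than $\mu/2$ and at most $\mu$ rays. Counting incidences gives
$|E\cap Y_\mu|\lesssim\sigma k_\sigma\#\TT/\mu$. By H\"older's inequality and
Theorem~\ref{dec},
\[
 \int_{E\cap Y_\mu}|F|^2\le|E\cap Y_\mu|^{\frac2{n+1}}\|F\|_{L^{p_c}(Y_\mu)}^2
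 \lessapprox\Big(\frac{\sigma k_\sigma\#\TT}\mu\Big)^{\frac2{n+1}}
 \Big(\frac\mu{\#\TT}\Big)^{\frac2{n+1}}=t .
\]
Now sum over $\mu$.
\end{proof}

For a cube $B$ of side $r$, let $\TT(B)$ be the set of its packets with
$\dist(z_T,G)\le2C_0r^{-1/2}$. Their centers lie in $2Z$. Let $D(r)\ge1$ be the
least number such that, for all such $B$ and all coefficients,
\[
 \int_{E\cap B}\Big|\cH\sum_{T\in\TT(B)}c_T\psi_T\Big|^2\le D(r)\|c\|_2^2 .
\]

Let $h=\sum_{T\in\TT(B)}c_T\psi_T$, and expand $h$ in the packets of a child
$B'$. The new coefficients have norm at most $\|c\|_2$, by \eqref{frame}. A packet
of $B'$ outside $\TT(B')$ has its center at distance at least
$C_0(K/r)^{1/2}$ from every $z_T$. By Lemma~\ref{packets}(b), the coefficients
of all such packets together have norm $\Rap\|c\|_2$. Hence
\begin{equation}\label{child}
 \int_{E\cap B'}|\cH h|^2\lesssim D(r/K)\|c\|_2^2 .
\end{equation}
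The same argument applies to $\sum_{z\in G}c_z\psi_z$ on each of the $O(K^n)$
cubes of side $\lambda/K$. So it suffices to show that
$D(\lambda/K)\lessapprox t$.

Let $\lambda^\e\le r\le\lambda/K$ and $T\in\TT(B)$. Then
\[
 \dist(\gamma_T,\Gamma\setminus\Omega_t)\lesssim r^{-1/2}+\lambda^{-1/2+\e}
 =o(\delta).
\]
So $\gamma_T$ is not $(B,\sigma)$-heavy for any $\sigma$. Thus there are at most
$JL$ children in which it is $\sigma$-rich for some $\sigma$. On each child $B'$,
apply \eqref{child} to the packets whose rays are rich in $B'$, and
Lemma~\ref{light} to the rest. Summing over the children gives
\[
 D(r)\le C_\e JL\,D(r/K)+C_\e\lambda^{C\e}t .
\]
After at most $\e^{-2}$ steps we reach a scale $r<\lambda^\e$, where
$D(r)\lesssim\lambda^\e$ by \eqref{slice}. Since
$(C_\e JL)^{1/\e^2}\lessapprox1$, the proposition follows. \qed

\section{Proof of Proposition~\ref{size}}\label{sec:size}

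We may assume that $A=1$. Fix a cube $B$ of side $r\ge\lambda^\e$ and a value of
$\sigma$. Restrict $m$ to the $\delta$-neighborhood of the $(B,\sigma)$-heavy
curves, and move each atom by at most $\delta$ to a heavy curve. We call the new
measure $m$ again. It satisfies $m(\Box)\lesssim|P|$ for the same kinds of boxes
as before, provided that the sides of $P$ are at least $\delta$.

Put $N=\#X_\sigma$ and $k=\lfloor k_\sigma\rfloor+1$. For each
$\gamma\in\supp m$, choose a set $Y(\gamma)\subset X_\sigma$ of cells met by
$\gamma$, consisting of $k$ cells from each of $L$ different children. We may
assume that $m\ne0$, so $k\lesssim1/\delta$. We will prove that
\begin{equation}\label{inc}
 \|m\|\lessapprox(\delta/k)^{\frac{n-1}2}(N/k)^q .
\end{equation}
By \eqref{k}, $\delta/k\le1/t$ and $N/k\le2t^{-\frac{n+1}2}|E\cap B|$. So the
right side of \eqref{inc} is $O(t^{-b}|E\cap B|^q)$. As $q\ge1$, summing over the
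cubes $B$ of side $r$, and then over $\sigma$ and $r$, proves the proposition.

\subsection{General manifolds}
A curve meets $O(1)$ children at each height, and $L$ is large. So each
$Y(\gamma)$ contains at least $k^2$ pairs of cells whose heights differ by at
least $r/K$. By \eqref{twopoint}, the curves that meet one such pair lie in a
ball of radius $O(K\delta)$ in $\Gamma$. Therefore
\[
 k^2\|m\|\lesssim(K\delta)^{n-1}N^2 .
\]
Since $\delta^2\lesssim\delta/k$, this is \eqref{inc} with $q=2$.

\subsection{Constant curvature}
Rescale $B$ to $[0,1]^n$, and write lines as $\ell(u)=v+u\theta$, $0\le u\le1$.
The preimage of a $P$-box in the old coordinates is covered by $O(1)$ $P$-boxes,
so the bound $m(\Box)\lesssim|P|$ persists. Cells now have side $\delta$, and
children have side $1/K$.

Let $\angle(\ell,\ell')$ be the least dyadic $\alpha\ge\delta$ with
$|\theta-\theta'|\le\alpha$. We use three elementary facts.
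\begin{enumerate}
\item[(i)] If $\ell,\ell'$ meet a common cell, then
$|v-v'|\lesssim\angle(\ell,\ell')$.
\item[(ii)] They meet $O(1/\angle(\ell,\ell'))$ common cells.
\item[(iii)] Only $O(k)$ cells of $Y(\ell)$ have heights in a given interval of
length $O(1/K)$.
\end{enumerate}

For $n=3$ we also need the following theorem of Wang and Wu. In this form it is
the case $t=1$ of \cite[Theorem 1.5]{WW25}; see also \cite[Theorem 2.1]{WW24}.

\begin{theorem}[Two-ends Furstenberg inequality]\label{furst}
Let $0<\e_2<\e_1<1$. Let $\mathcal S$ be a $\delta$-separated set of lines in
$\R^2$, with $O(s/\delta)$ lines in each ball of radius $s\in[\delta,1]$ in the
space of lines. For $\ell\in\mathcal S$, let $W(\ell)$ be a union of
$\delta$-balls contained in the unit ball and in the $\delta$-neighborhood of
$\ell$, with $|W(\ell)|\ge\rho\delta$. Suppose that each
$\delta\times\delta^{\e_1}$ tube along $\ell$ contains at most a fraction
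$O(\delta^{\e_2})$ of $W(\ell)$. Then, for every $\e>0$,
\[
 \Big|\bigcup_{\ell\in\mathcal S}W(\ell)\Big|\gtrsim_{\e,\e_1,\e_2}
 \delta^{\e+\e_1/2}\rho^{1/2}\sum_{\ell\in\mathcal S}|W(\ell)| .
\]
\end{theorem}

\begin{lemma}[Lines near a plane]\label{plane}
Let $\omega\in S^{n-2}$, and let $(v_0,\theta_0)$ be a line. Let
$\cP\subset\supp m$ be a set of lines for which $v-v_0$ and $\theta-\theta_0$ are
within $O(\delta)$ of $\R\omega$. Suppose that $Y'(\ell)\subset Y(\ell)$ and
$\#Y'(\ell)\ge L^{1/2}k$ for $\ell\in\cP$. Then
\[
 m(\cP)\lessapprox(\delta/k)^{n/2}N',\qquad
 N'=\#\bigcup_{\ell\in\cP}Y'(\ell).
\]
\end{lemma}

\begin{proof}
Project to $\R^2$ by $(x',x_n)\mapsto(\omega\cdot x',x_n)$, so that $\ell$ becomes
the line with coordinates $(\omega\cdot v,\omega\cdot\theta)$. Taking $P$ with
sides $s,\delta,\dots,\delta$, we see that for $\delta\le s\lesssim1$,
\begin{equation}\label{square}
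 m\{\ell\in\cP:(\omega\cdot v,\omega\cdot\theta)\in I\}\lesssim s\delta^{n-2}
 \quad\text{for each square $I$ of side }s.
\end{equation}

Let $n\ge4$. Fix $\ell\in\cP$. By (i), (ii) and \eqref{square}, the lines
$\ell'\in\cP$ with $\angle(\ell,\ell')=\alpha$ contribute
$O(\alpha^{-1}\cdot\alpha\delta^{n-2})$ to the inner integral below. So
Cauchy--Schwarz gives
\[
 (k\,m(\cP))^2\le N'\int_\cP\int_\cP\#\big(Y'(\ell)\cap Y'(\ell')\big)\,
 dm(\ell')\,dm(\ell)\lesssim N'J\delta^{n-2}m(\cP).
\]
This suffices, since
$\delta^{n-2}k^{-2}=(\delta/k)^2\delta^{n-4}\lesssim(\delta/k)^{n/2}$.

Let $n=3$. Choose a maximal $\mathcal S\subset\cP$ having at most $s/\delta$
projections in each dyadic square of side $s\in[\delta,1]$. By maximality, the
squares where equality holds cover the projection of $\cP$. The maximal such
squares are disjoint, so \eqref{square} gives
$m(\cP)\lesssim\delta^2\#\mathcal S$.

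Keep a fixed fraction of $\mathcal S$ whose projections are $C\delta$-separated.
Cover the projections of the cells of $Y'(\ell)$ by $C\delta$-balls centered on
the projected line, and call their union $W(\ell)$. Then
$|W(\ell)|\sim\delta^2\#Y'(\ell)\ge k\delta^2$. By \eqref{delta},
$\delta^{3\e}\lesssim1/K$ and $L^{-1/2}\le\delta^{\e^3}$. So (iii) gives the
two-ends hypothesis with $\e_1=3\e$ and $\e_2=\e^3$. After a fixed dilation,
Theorem~\ref{furst} with $\rho\sim k\delta$ yields
$N'\gtrapprox(k\delta)^{1/2}k\,\#\mathcal S$. Hence
$m(\cP)\lessapprox(\delta/k)^{3/2}N'$.
\end{proof}

\begin{proof}[Proof of \eqref{inc} with $q=2-\frac2n$]
We estimate the mass of the pairs of lines that meet at a popular angle, first
from below and then from above.

\emph{Choice of the angle.}
Let $\mu(Q)=m\{\ell:Q\in Y(\ell)\}$, so that $\sum_Q\mu(Q)=Lk\|m\|$. The cells
with $\mu(Q)<\mu_0:=k\|m\|/(2N)$ account for at most half of this sum. For every
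other cell $Q$, and every $\ell$ with $Q\in Y(\ell)$, some dyadic $\alpha$
satisfies
\begin{equation}\label{popular}
 m\{\ell':Q\in Y(\ell'),\ \angle(\ell,\ell')=\alpha\}\ge\mu(Q)/J .
\end{equation}
Hence there is one $\alpha$ such that the sets
\[
 Y_1(\ell)=\{Q\in Y(\ell):\mu(Q)\ge\mu_0\text{ and \eqref{popular} holds}\}
\]
satisfy $\int\#Y_1\,dm\ge Lk\|m\|/(2J)$. As $\#Y_1\le Lk$, the set
$\cL=\{\ell:\#Y_1(\ell)\ge Lk/(4J)\}$ has mass at least $\|m\|/(4J)$.

Write $\ell\sim\ell_0$ if $\angle(\ell,\ell_0)=\alpha$ and
$Y(\ell)\cap Y(\ell_0)\ne\varnothing$. Put
\[
 I=(m\times m)\{(\ell,\ell_0):\ell\in\cL,\ \ell\sim\ell_0\}.
\]

\emph{Lower bound.}
For $\ell\in\cL$, sum \eqref{popular} over $Q\in Y_1(\ell)$. By (ii), each line
is counted $O(1/\alpha)$ times. So
$m\{\ell_0:\ell\sim\ell_0\}\gtrapprox\alpha k\mu_0$, and
\begin{equation}\label{lower}
 I\gtrapprox\alpha k^2\|m\|^2/N .
\end{equation}

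\emph{Upper bound.}
Fix $\ell_0=(v_0,\theta_0)$. Let $H(\ell_0)=\{\ell\in\cL:\ell\sim\ell_0\}$ be its
hairbrush, and let $X(\ell_0)=\bigcup_{\ell\in H(\ell_0)}Y_1(\ell)$. We first show
that
\begin{equation}\label{brush}
 m(H(\ell_0))\lessapprox(\delta/k)^{n/2}\,\#X(\ell_0).
\end{equation}
For $\ell\in H(\ell_0)$, let $u_\ell$ be the height of a cell met by both lines.
Then
\[
 \ell(u)-\ell_0(u)=(u-u_\ell)(\theta-\theta_0)+O(\delta).
\]
Take a maximal $\delta/\alpha$-separated subset of $S^{n-2}$. Assign $\ell$ to an
element $\omega$ of it with $\theta-\theta_0=|\theta-\theta_0|\omega+O(\delta)$.
Let $Y'(\ell)$ consist of the cells of $Y_1(\ell)$ whose heights differ from
$u_\ell$ by at least $1/K$. By (iii), $\#Y'(\ell)\ge L^{1/2}k$. So
Lemma~\ref{plane} applies to the lines assigned to each $\omega$.

If $\alpha=\delta$, there are only $O(1)$ vectors $\omega$. Otherwise, the center
$x$ of a cell of $Y'(\ell)$ satisfies $x'-\ell_0(x_n)=s\omega+O(\delta)$ with
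$|s|\ge\alpha/(2K)$. The cell therefore determines $\pm\omega$ up to an error
$O(K\delta/\alpha)$. In both cases each cell occurs for $O(K^{n-2})$ vectors
$\omega$. Summing the conclusion of Lemma~\ref{plane} gives \eqref{brush}.

Now fix a cell $Q$, and consider the lines $\ell$ with $Q\in Y_1(\ell)$. If the
slopes of two of them differ by more than $2\alpha$, then their sets in
\eqref{popular} are disjoint. So at most $J$ of them have slopes that pairwise
differ by more than $2\alpha$. By (i), all these lines lie in $J$ balls of radius
$O(\alpha)$, and so do all lines $\ell_0$ with $Q\in X(\ell_0)$. Hence
\[
 m\{\ell_0:Q\in X(\ell_0)\}\lesssim\min\{\|m\|,J\alpha^{n-1}\}
 \le J\alpha\|m\|^{\frac{n-2}{n-1}} .
\]
Integrating \eqref{brush} in $\ell_0$ and summing over the $N$ cells, we get
\begin{equation}\label{upper}
 I\lessapprox(\delta/k)^{n/2}N\alpha\|m\|^{\frac{n-2}{n-1}} .
\end{equation}

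The angle cancels between \eqref{lower} and \eqref{upper}, leaving
\[
 \|m\|^{\frac n{n-1}}\lessapprox(\delta/k)^{n/2}(N/k)^2 .
\]
This is \eqref{inc} with $q=2-\frac2n$. The proof of Proposition~\ref{size}, and
with it that of Theorem~\ref{main}, is complete.
\end{proof}

\end{document}
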